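\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{thmmain}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\St}{St}

\title{Classifying generic homeomorphisms of closed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that generic homeomorphisms of a closed surface are classified up to
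topological conjugacy by a countable lattice with an automorphism, built from
the basins of their attractors and repellers. In particular the conjugacy
action is not generically turbulent. Examples mark the limits of the
construction.
\end{abstract}

\maketitle

\section{Introduction}

Smale \cite{Sm} proposed to classify a generic set of the dynamical systems on
a manifold, up to topological conjugacy, by numerical and algebraic invariants.
The standard way of making such a goal precise is \emph{classification by
countable structures}: one attaches to each system, in a Borel way, a countable
group, graph, lattice or similar object, so that conjugacy becomes isomorphism.
For homeomorphisms of the Cantor set this is achieved by Stone duality, and one
conjugacy class is even residual \cite{KR,AGW} (see also \cite{Ma}). In
dimension one it is achieved for homeomorphisms of the interval \cite{Hj}, and
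more generally for continuous interval maps \cite{BV}. In these cases each map
singles out a countable family of sets or points which records all of its
dynamics.

In dimension two the known results are negative. Hjorth \cite{Hj} proved that
homeomorphisms of the square cannot be classified by countable structures, and
Peng \cite{Pe} proved the same for minimal homeomorphisms of the torus. Foreman
and Gorodetski \cite{FG} ruled out complete numerical invariants for
diffeomorphisms. All these theorems rest on special families of maps, which
Smale's program allows one to discard. On the other hand, the description of
generic homeomorphisms by Akin, Hurley and Kennedy \cite{AHK} lists their common
features but does not decide when two of them are conjugate. This leaves the
following question, which to our knowledge was open for every closed surface:

\smallskip
\emph{Can generic homeomorphisms of a surface be classified by countable
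structures?}
\smallskip

Two precedents suggest that they cannot. No residual set of measure preserving
transformations admits such a classification, because the conjugacy action is
turbulent \cite{FW}. Moreover, the homeomorphism group of any closed surface
other than the sphere and the projective plane has a generically turbulent
action on the space of maximal chains of continua \cite{BCV}. The answer is
nevertheless positive.

\begin{thmmain}
Let $\Sigma$ be a closed surface. To each $f\in\Homeo(\Sigma)$ one can attach a
countable distributive lattice $L(f)$ and an automorphism $f_*$ of it, with the
following property. On a residual, conjugacy invariant Borel set
$\G\subset\Homeo(\Sigma)$ the assignment is Borel, and $f,g\in\G$ are
topologically conjugate if and only if $(L(f),f_*)$ and $(L(g),g_*)$ are
isomorphic.

Furthermore, every such isomorphism is induced by exactly one conjugacy.
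\end{thmmain}

The surface need not be orientable, and all isotopy classes are covered. We
deduce the same kind of classification for conjugacy inside the identity
component and for generic actions of finitely generated free groups. Our results
concern the $C^0$ topology on closed surfaces. They do not settle the question
in higher dimensions, or for $C^r$ generic diffeomorphisms.

\subsection{Definitions and Result}\label{ss.def}

Fix a closed connected surface $\Sigma$ with a Riemannian distance $d$, and give
$\Homeo(\Sigma)$ the uniform topology. An open set $U$ is \emph{trapping} for $f$
if $f(\overline U)\subset U$. Its \emph{basin} is the open invariant set
$$B(U,f)=\bigcup_{n\geq0}f^{-n}(U).$$
The sets of this form are the \emph{forward basins} of $f$. The forward basins
of $f^{-1}$ are the \emph{backward basins} of $f$.

Take a forward basin $O$ and a backward basin $R$. A continuum is
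\emph{monochromatic} for $(O,R)$ if each of $O$ and $R$ either contains it or is
disjoint from it. Let $\C(O,R)$ be the closure of the family of monochromatic
continua in the Hausdorff topology. The \emph{star} of a compact set $F$ is
$$\St(F)=\bigcup\{C\in\C(O,R):\ C\cap F\neq\emptyset\}.$$
It is compact, and it contains $F$ because points are monochromatic. A
\emph{tile} of $f$ is a set of the form
$$\St(\St(Q)),\qquad Q \text{ open and closed in } \Sigma\setminus(O\cup R),$$
for some pair $(O,R)$.

We let $L(f)$ be the lattice generated by $\emptyset$, $\Sigma$ and the tiles of
$f$, under finite unions and intersections. A homeomorphism $h$ sends the tiles
of $f$ to those of $hfh^{-1}$. In particular $f$ induces an automorphism $f_*$
of $L(f)$, and $(L(f),f_*)$ is a conjugacy invariant. Its completeness comes
from the next statement, which is the dynamical core of the paper.

\begin{theorem}\label{t.tiles}
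For every $\eps>0$ there is an open and dense set of $f\in\Homeo(\Sigma)$ for
which $\Sigma$ is a finite union of tiles of $f$ of diameter at most $\eps$.
\end{theorem}

The strategy comes from the work of Alonso, Brum and Passeggi on generic
rotation sets \cite{ABP}, which builds on \cite{Pa}. One first studies fitted
axiom A diffeomorphisms, which are dense, paying attention to their wandering
dynamics. One then spreads the conclusion to a $C^0$ neighbourhood by
semi-stability. We also borrow from \cite{ABP} the use of \emph{walls}, closed
curves made of a stable part and an unstable part, which cannot be crossed
without meeting one of the two parts. There, walls force heteroclinic relations.
Here they force a continuum to be torn apart either in the future or in the
past, a property in the spirit of Kato's continuum-wise expansiveness \cite{Ka}.
The recovery of a space from a lattice of closed sets is due to Wallman
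\cite{Wa}.

\subsection{Structure of the article}

Section \ref{s.pre} collects the results that we quote. In Section \ref{s.axa}
we show that for a fitted axiom A map, monochromatic continua without periodic
points shrink in both time directions. They may still be large at time zero, and
Section \ref{s.walls} builds the walls which prevent this near a given wandering
point. In Section \ref{s.tiles} we combine finitely many of these local
constructions, apply semi-stability and prove Theorem \ref{t.tiles}. The
classification is Theorem \ref{t.main} in Section \ref{s.main}. Section
\ref{s.sub} extends it to subgroups and group actions, and Section \ref{s.ex}
presents examples.

\section{Preliminaries}\label{s.pre}

\subsection{Continua}

Let $\K$ be the compact metrizable space of compact subsets of $\Sigma$, with
the Hausdorff topology and with $\emptyset$ isolated. A \emph{continuum} is a
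non-empty compact connected set, possibly a point. Continua form a closed subset
of $\K$. We use three classical facts \cite{Na,HW}.

\begin{itemize}
\item[(C1)] If a continuum $F$ meets an open set $V$, then every component of
$F\setminus V$ meets $\overline V$.
\item[(C2)] In a compact metric space every component has arbitrarily small open
and closed neighbourhoods. Hence a compact set whose subcontinua are points is
zero-dimensional. A countable union of compact zero-dimensional subsets of
$\Sigma$ is zero-dimensional.
\item[(C3)] If a sequence of continua eventually lies in every neighbourhood of
a compact zero-dimensional set, then their diameters tend to $0$.
\end{itemize}

\subsection{Basins}\label{ss.basins}

Fix a countable base $(W_i)_{i\in\N}$ of $\Sigma$ which contains $\emptyset$ and
is closed under finite unions. If $U$ is trapping for $f$, some $W_i$ satisfies
$f(\overline U)\subset W_i\subset U$. This $W_i$ is trapping and has the same
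basin as $U$. So $f$ has countably many forward and backward basins. A compact
metric space has countably many open and closed subsets, and therefore $L(f)$ is
countable.

We need the following consequence of Conley's fundamental theorem. The set $U$
is a sublevel set of a complete Lyapunov function.

\begin{theorem}[\cite{Co,Ro}]\label{t.conley}
If $x$ is not chain recurrent for $f\in\Homeo(\Sigma)$, then
$x\in U\setminus f(\overline U)$ for some trapping set $U$.
\end{theorem}

\subsection{Fitted axiom A diffeomorphisms}

As in \cite{ABP}, an axiom A diffeomorphism $f$ is \emph{fitted} if its
non-wandering set $\Omega(f)$ is zero-dimensional and all intersections between
stable and unstable manifolds of points of $\Omega(f)$ are transverse. We write
$\A(\Sigma)$ for the set of these maps. The following properties of
$f\in\A(\Sigma)$ are standard \cite{Ro}. Each has a counterpart for $f^{-1}$.

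\begin{itemize}
\item[(A1)] $\Omega(f)$ is the chain recurrent set. It consists of finitely many
periodic sinks, finitely many periodic sources, and a compact invariant set
$\Omega_1$ with one-dimensional stable and unstable bundles.
\item[(A2)] Every point of $\Sigma$ lies in $W^s(y)$ for some $y\in\Omega(f)$.
For small $\delta>0$ and $y\in\Omega_1$, the set
$$W^s_\delta(y)=\{x:\ d(f^n(x),f^n(y))\leq\delta\text{ for all }n\geq0\}$$
lies in a compact $C^1$ arc of $W^s(y)$. The diameter of $f^n(W^s_\delta(y))$
tends to $0$ uniformly in $y$.
\item[(A3)] The set of sinks has arbitrarily small neighbourhoods $\Delta$ which
are disjoint unions of closed disks, one around each point, and satisfy
$f(\Delta)\subset\inte\Delta$.
\end{itemize}

We denote by $O_f$ the set of points attracted to the sinks, and by $R_f$ the
set of points attracted to the sources under $f^{-1}$. For small $\Delta$ we
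have $O_f=B(\inte\Delta,f)$. Thus $O_f$ is a forward basin, and likewise $R_f$
is a backward basin.

Surface homeomorphisms are uniform limits of diffeomorphisms \cite{Mu}, so the
theorem of Shub and Sullivan takes the following form.

\begin{theorem}[\cite{SS}]\label{t.ss}
$\A(\Sigma)$ is dense in $\Homeo(\Sigma)$.
\end{theorem}

Semi-stability is Nitecki's theorem.

\begin{theorem}[\cite{Ni}]\label{t.nit}
Let $f\in\A(\Sigma)$ and $\eta>0$. For every $g\in\Homeo(\Sigma)$ close enough
to $f$ there is a continuous surjection $h:\Sigma\to\Sigma$ with
$h\circ g=f\circ h$ and $d(h(x),x)<\eta$ for all $x$.
\end{theorem}

\subsection{Classification by countable structures}

For a countable language, the structures with underlying set $\N$ form a
standard Borel space. An equivalence relation on a standard Borel space is
\emph{classifiable by countable structures} if there is a Borel map to such a
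space under which two points are equivalent exactly when their images are
isomorphic. By Hjorth's theorem \cite{Hj}, the orbit relation of a generically
turbulent action is not classifiable in this sense on any residual Borel set.

We also use some routine facts about hyperspaces of compact metric spaces
\cite{Ke}. Their Borel sets are generated by the sets
$\{F:F\cap V\neq\emptyset\}$ with $V$ open. Finite unions, countable
intersections and images under homeomorphisms are Borel operations, and
inclusion is a Borel relation. A map with compact values and closed graph is
Borel.

\section{Monochromatic continua for fitted axiom A diffeomorphisms}\label{s.axa}

Throughout this section $f\in\A(\Sigma)$, and we put
$$\Lambda_f=\Sigma\setminus(O_f\cup R_f).$$
This compact invariant set is made of $\Omega_1$ and the orbits which connect
its basic pieces. The first two lemmas are classical (compare \cite{BL}), and we
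include their short proofs.

\begin{lemma}\label{l.arc}
Let $C$ be a continuum which is disjoint from $O_f$ and contains no source. If
$\diam f^n(C)\to0$ as $n\to+\infty$, then $C$ lies in a compact arc of $W^s(y)$
for some $y\in\Omega_1$.
\end{lemma}

\begin{proof}
Take $z\in C$. It is neither a source nor attracted to a sink, so $z\in W^s(y)$
with $y\in\Omega_1$. For $j$ large, $f^n(C)$ lies within $\delta$ of $f^n(y)$
for all $n\geq j$. Hence $f^j(C)\subset W^s_\delta(f^j(y))$, and (A2) applies.
\end{proof}

\begin{lemma}\label{l.zero}
$\Lambda_f$ is zero-dimensional.
\end{lemma}

\begin{proof}
Let $K^s$ and $K^u$ be the unions of the sets $W^s_\delta(y)$ and
$W^u_\delta(y)$, respectively, over $y\in\Omega_1$. They are compact, and by
(A2) the set $\Lambda_f$ is the union of the compact sets
$\Lambda_j=f^{-j}(K^s)\cap f^j(K^u)$, $j\geq0$.

Let $C\subset\Lambda_j$ be a continuum. As $n\to\pm\infty$, the sets $f^n(C)$
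approach $\Omega_1$ uniformly, so their diameters tend to $0$ by (C3). Lemma
\ref{l.arc}, applied to $f$ and to $f^{-1}$, puts $C$ in a compact stable arc
and in a compact unstable arc. These arcs are transverse, so their intersection
is finite and $C$ is a point. We conclude by (C2).
\end{proof}

\begin{proposition}\label{p.shrink}
Let $C$ be a continuum containing no source, which is either contained in $O_f$
or disjoint from it. Then $\diam f^n(C)\to0$ as $n\to+\infty$.

Consequently, if $C$ is monochromatic for $(O_f,R_f)$ and contains no periodic
point, then $\diam f^n(C)\to0$ as $n\to\pm\infty$.
\end{proposition}

\begin{proof}
If $C\subset O_f$, its iterates approach the finite set of sinks uniformly, and
(C3) applies.

Suppose that $C\cap O_f=\emptyset$. For a compact set $K\subset R_f$, the sets
$f^{-n}(K)$ approach the sources uniformly, so they miss $C$ for large $n$. Thus
$f^n(C)$ always misses $O_f$, and eventually misses each compact subset of
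$R_f$. It therefore eventually lies in each neighbourhood of $\Lambda_f$. Lemma
\ref{l.zero} and (C3) give the claim.

The last assertion follows by applying the first one to $f$ and to $f^{-1}$.
\end{proof}

\begin{cor}\label{c.dense}
$O_f\cap R_f$ is open and dense.
\end{cor}

\begin{proof}
If $O_f$ were not dense, its complement would contain a closed disk with no
source. By Proposition \ref{p.shrink} and Lemma \ref{l.arc} this disk would lie
in an arc, which is impossible. The same holds for $R_f$.
\end{proof}

\section{Walls and cutting of continua}\label{s.walls}

A \emph{collar} is a pair $(D,D')$ of closed disks with $D\subset\inte D'$. A
continuum \emph{crosses} the collar if it meets both $D$ and
$\Sigma\setminus\inte D'$. Our aim is to perturb a map so that no crossing
continuum can shrink in both time directions.

\begin{definition}\label{d.cut}
A homeomorphism $g$ \emph{cuts} the collar $(D,D')$ if there are trapping sets
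$U^+,U^-$ for $g$ with disjoint closures, and trapping sets $V^+,V^-$ for
$g^{-1}$ with disjoint closures, such that every crossing continuum
\begin{itemize}
\item meets both $B(U^+,g)$ and $B(U^-,g)$, or
\item meets both $B(V^+,g^{-1})$ and $B(V^-,g^{-1})$.
\end{itemize}
\end{definition}

\begin{lemma}\label{l.open}
The homeomorphisms which cut a given collar form an open set. If $g$ is one of
them and $C$ crosses the collar, then $\diam g^n(C)$ stays bounded away from $0$
as $n\to+\infty$ or as $n\to-\infty$.
\end{lemma}

\begin{proof}
Let $C$ cross the collar. In the first case of Definition \ref{d.cut}, $g^n(C)$
meets both $U^+$ and $U^-$ for all large $n$. In the second case $g^{-n}(C)$
meets both $V^+$ and $V^-$ for all large $n$. This proves the last assertion.

For fixed $n$, each of these two conditions is open in the pair $(g,C)$. The
crossing continua form a compact subset of $\K$, and being trapping is an open
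condition on the map. So the same four sets work for all maps near $g$.
\end{proof}

\subsection{Sorting arcs near the sinks}

We first show that wandering arcs in $O_f$ can be sent to two different
attractors in any prescribed way.

\begin{lemma}\label{l.sort}
Let $f\in\A(\Sigma)$, and let $D'$ be a closed disk whose iterates $f^n(D')$,
$n\in\Z$, are pairwise disjoint. Let $\gamma_1,\dots,\gamma_r$ be disjoint
compact arcs in $O_f\cap\inte D'$, and let $\sigma_1,\dots,\sigma_r\in\{+,-\}$.
Fix $\eta>0$ and a neighbourhood $N$ of the sinks.

Then there are a homeomorphism $a$, supported in $N$ and $\eta$-close to the
identity, and trapping sets $U^+,U^-$ for $a\circ f$ with disjoint closures
contained in $N$, such that $\gamma_i\subset B(U^{\sigma_i},a\circ f)$ for every
$i$.
\end{lemma}

\begin{proof}
Choose disjoint closed disks $E_i\subset O_f\cap\inte D'$ with
$\gamma_i\subset\inte E_i$. The sets $f^j(E_i)$, for all $i$ and $j$, are
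pairwise disjoint and contain no periodic point. Take $m\geq1$ such that each
$f^m(E_i)$ lies in $N$ and has diameter less than $\eta$. Then take
$\Delta\subset N$ as in (A3), with components of diameter less than $\eta$, and
disjoint from $f^j(E_i)$ for all $i$ and $0\leq j\leq m$.

Pick $x_i\in\inte f^m(E_i)$, and let $y_i$ be the first point of its forward
orbit which lies in $\inte\Delta$. The points $y_i$ are distinct, and
$f^{-1}(y_i)\notin\inte\Delta$. In the interior of each component of $\Delta$
choose two disjoint closed disks, labelled $+$ and $-$. Let $U^\sigma$ be the
union of the interiors of the disks labelled $\sigma$.

The set $f(\overline{U^+}\cup\overline{U^-})$ is a finite disjoint union of
disks in $\inte\Delta$, and it contains no $y_i$. A homeomorphism of a disk
which fixes the boundary can send finitely many disjoint interior disks and
points into prescribed non-empty open sets. So there is a homeomorphism
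$\varphi$, supported in $\Delta$, with
$$\varphi\big(f(\overline{U^\sigma})\big)\subset U^\sigma\quad(\sigma=\pm),
\qquad \varphi(y_i)\in U^{\sigma_i}.$$
The sets $U^\pm$ are trapping for $\varphi\circ f$, and
$x_i\in B(U^{\sigma_i},\varphi\circ f)$.

These basins are open. Shrinking each arc $f^m(\gamma_i)$ towards $x_i$ inside
the disk $f^m(E_i)$, we get a homeomorphism $k$, supported in
$\bigcup_i f^m(E_i)$, with
$$k(f^m(\gamma_i))\subset B(U^{\sigma_i},\varphi\circ f)\cap f^m(E_i).$$
Set $a=k\circ\varphi$. The two factors have disjoint supports, so $a$ is
$\eta$-close to the identity. On $\Delta$ we have $a\circ f=\varphi\circ f$, so
the sets $U^\pm$ are trapping for $a\circ f$.

The arcs $f^j(\gamma_i)$ with $0<j<m$ avoid the support of $a$. Hence
$(a\circ f)^m(\gamma_i)=k(f^m(\gamma_i))$. The forward orbit under
$\varphi\circ f$ of a point of $f^m(E_i)$ follows $f$ until it enters
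$\inte\Delta$, and then remains in $\Delta$. It never returns to the support of
$k$, so it is also its orbit under $a\circ f$. Therefore $\gamma_i$ ends up in
$U^{\sigma_i}$.
\end{proof}

\subsection{Four walls}

A closed curve around $D$ may be forced to meet the stable manifolds of saddles,
and also their unstable manifolds. Then it cannot be sent as a whole to the
sinks, nor to the sources. We therefore sort one part of it in the future and
the other part in the past. Four such walls account for all the possible labels.

\begin{proposition}\label{p.cut}
Let $f\in\A(\Sigma)$, and let $(D,D')$ be a collar such that the iterates of
$D'$ under $f$ are pairwise disjoint. Then $f$ is a limit of homeomorphisms
which cut $(D,D')$.
\end{proposition}

\begin{proof}
By Lemma \ref{l.zero}, the compact set $\Lambda_f$ contains no continuum joining
the two boundary circles of an annulus. So every annulus contains an essential
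simple closed curve which misses $\Lambda_f$. Choose four disjoint essential
simple closed curves
$$c_{\sigma\tau}\subset(\inte D'\setminus D)\setminus\Lambda_f,
\qquad\sigma,\tau\in\{+,-\}.$$
By Corollary \ref{c.dense}, after a small detour we may assume that each of them
meets $O_f\cap R_f$.

Each curve lies in $O_f\cup R_f$. Subdivide it into short arcs, each contained
in $O_f$ or in $R_f$, and mark the arcs as \emph{forward} or \emph{backward}
accordingly. As the curve has a subarc in $O_f\cap R_f$, we can arrange that
both marks occur. After merging neighbours with the same mark, the forward arcs
are pairwise disjoint, and so are the backward arcs.

Let $X^\sigma$ be the union of the forward arcs of $c_{\sigma+}$ and
$c_{\sigma-}$. Let $Y^\tau$ be the union of the backward arcs of $c_{+\tau}$ and
$c_{-\tau}$. Then
$$c_{\sigma\tau}\subset X^\sigma\cup Y^\tau\qquad\text{for all }\sigma,\tau.$$
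A crossing continuum meets the four curves. It cannot miss both some $X^\sigma$
and some $Y^\tau$, for then it would miss $c_{\sigma\tau}$. Thus
\begin{equation}\label{e.four}
\text{every crossing continuum meets $X^+$ and $X^-$, or meets $Y^+$ and $Y^-$.}
\end{equation}

Choose neighbourhoods $N$ of the sinks and $N'$ of the sources with
$f(N)\subset N$ and $f^{-1}(N')\subset N'$, such that $N$, $N'$ and $D'$ are
pairwise disjoint. Lemma \ref{l.sort} applied to $f$ gives $a$, supported in
$N$, and $U^\pm$ with $X^\sigma\subset B(U^\sigma,a\circ f)$. Applied to
$f^{-1}$, it gives $b$, supported in $N'$, and $V^\pm$ with
$Y^\tau\subset B(V^\tau,b\circ f^{-1})$. Define
$$g=a\circ f\circ b^{-1}.$$
On $\Sigma\setminus N'$ the map $g$ equals $a\circ f$, which sends this set into
itself. On $\Sigma\setminus N$ the map $g^{-1}$ equals $b\circ f^{-1}$, which
sends this set into itself. Hence $U^\pm$ are trapping for $g$, $V^\pm$ are
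trapping for $g^{-1}$, and
$$X^\sigma\subset B(U^\sigma,g),\qquad Y^\tau\subset B(V^\tau,g^{-1}).$$
By \eqref{e.four}, $g$ cuts the collar. Since $a$ and $b$ can be taken
arbitrarily close to the identity, $g$ can be taken arbitrarily close to $f$.
\end{proof}

\section{Bounding the size of the tiles}\label{s.tiles}

In this section we prove Theorem \ref{t.tiles}. We fix $0<\eps<\diam\Sigma$.

\subsection{From collars to a single pair of basins}

Different collars are cut by different attractors and repellers. Passing once
more to a fitted axiom A map replaces all of them by one pair of basins.

\begin{proposition}\label{p.small}
There is a dense subset of $\Homeo(\Sigma)$ made of maps $f\in\A(\Sigma)$ for
which every continuum monochromatic for $(O_f,R_f)$ has diameter less than
$\eps$.
\end{proposition}

\begin{proof}
Let $\mathcal V$ be a non-empty open set, and take
$f_0\in\mathcal V\cap\A(\Sigma)$ by Theorem \ref{t.ss}. Let $C$ be a continuum
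with $\diam C\geq\eps$. Since $\Omega(f_0)$ is zero-dimensional, $C$ has a point
$x\notin\Omega(f_0)$. By (A1) and Theorem \ref{t.conley}, there are a trapping
set $U$ and a collar $(D,D')$ with
$$x\in\inte D,\qquad D'\subset U\setminus f_0(\overline U),\qquad\diam D'<\eps.$$
Then $C$ meets the open sets $\inte D$ and $\Sigma\setminus D'$, and so do all
nearby continua. By compactness, finitely many such triples $(U_i,D_i,D_i')$
suffice: every continuum of diameter at least $\eps$ meets $\inte D_i$ and
$\Sigma\setminus D_i'$ for some $i$.

Let $\mathcal V_0\subset\mathcal V$ be the open neighbourhood of $f_0$ formed by
those $g\in\mathcal V$ for which each $U_i$ is trapping and
$D_i'\subset U_i\setminus g(\overline{U_i})$. For $g\in\mathcal V_0$, the
iterates of each $D_i'$ are pairwise disjoint. By Theorem \ref{t.ss},
Proposition \ref{p.cut} and Lemma \ref{l.open}, the maps which cut $(D_i,D_i')$
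form an open and dense subset of $\mathcal V_0$. Using Theorem \ref{t.ss} again,
we find $f\in\mathcal V_0\cap\A(\Sigma)$ which cuts all these collars.

Suppose that $C$ is monochromatic for $(O_f,R_f)$ and $\diam C\geq\eps$. Choose
$i$ as above, and let $C'$ be a component of $C\cap D_i'$ which meets $D_i$. By
(C1), $C'$ meets $\partial D_i'$, so it crosses the collar. It is monochromatic,
and it contains no periodic point because $D_i'$ contains none. By Proposition
\ref{p.shrink} it shrinks in both time directions. This contradicts Lemma
\ref{l.open}.
\end{proof}

\subsection{Passing to a neighbourhood}

A homeomorphism close to $f$ may have infinitely many further attractors and
repellers, over which we have no control. The next statement retains two
properties which they cannot spoil.

\begin{proposition}\label{p.stable}
Let $f$ be as in Proposition \ref{p.small}. Every $g$ close enough to $f$ has a
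forward basin $O$ and a backward basin $R$ such that:
\begin{enumerate}
\item $\Sigma\setminus O$ and $\Sigma\setminus R$ are continua with non-empty
intersection;
\item every continuum monochromatic for $(O,R)$ has diameter at most $2\eps$.
\end{enumerate}
\end{proposition}

\begin{proof}
First note that $\Lambda_f\neq\emptyset$. Otherwise $\Omega_1$ would be empty,
and by (A2) the set $O_f\cap R_f$ would have finite complement. It would then
contain an arc of diameter greater than $\eps$.

Take $\Delta$ as in (A3) with $O_f=B(\inte\Delta,f)$, and the analogous
neighbourhood $\Delta'$ of the sources. Choose $0<\eta<\eps/2$ such that the
$2\eta$-neighbourhoods of $f(\Delta)$ and $f^{-1}(\Delta')$ lie in $\inte\Delta$
and $\inte\Delta'$, respectively. Let $g$ be so close to $f$ that $g^{\pm1}$ is
$\eta$-close to $f^{\pm1}$ and Theorem \ref{t.nit} provides a semi-conjugacy $h$
which is $\eta$-close to the identity. Then $\inte\Delta$ is trapping for $g$,
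and $\inte\Delta'$ is trapping for $g^{-1}$. Put
$$O=B(\inte\Delta,g),\qquad R=B(\inte\Delta',g^{-1}).$$

We have $h(g(\Delta))\subset\inte\Delta$ and
$h^{-1}(f(\Delta))\subset\inte\Delta$. So the $g$-orbit of $x$ enters $\Delta$
if and only if the $f$-orbit of $h(x)$ does. The same argument applies to the
inverse maps, and we obtain
$$O=h^{-1}(O_f),\qquad R=h^{-1}(R_f).$$
If $C$ is monochromatic for $(O,R)$, then $h(C)$ is monochromatic for
$(O_f,R_f)$. Hence $\diam C\leq\eps+2\eta<2\eps$, which is (2).

Removing finitely many open disks with disjoint closures does not disconnect
$\Sigma$. Therefore
$$\Sigma\setminus O=\bigcap_{n\geq0}g^{-n}(\Sigma\setminus\inte\Delta)$$
is a decreasing intersection of continua, and so it is a continuum. The same
holds for $\Sigma\setminus R$. Their intersection is $h^{-1}(\Lambda_f)$, which
is non-empty since $h$ is onto. This is (1).
\end{proof}

\subsection{Covering by tiles}

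\begin{lemma}\label{l.cover}
Suppose that a pair $(O,R)$ satisfies (1) and (2) of Proposition
\ref{p.stable}. Then finitely many of its tiles, of diameter at most $12\eps$,
cover $\Sigma$.
\end{lemma}

\begin{proof}
We begin with a general observation. Let $F$ be a continuum and $F'\subset F$ a
non-empty compact set, and assume that all continua contained in $F\setminus F'$
are monochromatic. We claim that
\begin{equation}\label{e.star}
F\subset\St(F').
\end{equation}
Indeed, take $y\in F\setminus F'$. For $0<t<d(y,F')$ let $V_t$ be the open
$t$-neighbourhood of $F'$, and let $C_t$ be the component of $F\setminus V_t$
which contains $y$. It is monochromatic, and by (C1) it meets $\overline{V_t}$.
Any Hausdorff limit of the sets $C_t$ along a sequence $t\to0$ belongs to
$\C(O,R)$, contains $y$ and meets $F'$. This proves the claim.

Put $Z=\Sigma\setminus(O\cup R)$ and $Z_1=\Sigma\setminus(O\cap R)$. By (1) we
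may apply \eqref{e.star} to the three pairs
$$(F,F')=(\Sigma\setminus O,\,Z),\qquad(\Sigma\setminus R,\,Z),\qquad
(\Sigma,\,Z_1),$$
whose differences $F\setminus F'$ are $R\setminus O$, $O\setminus R$ and
$O\cap R$. The first two pairs give $Z_1\subset\St(Z)$, and the third gives
$\St(Z_1)=\Sigma$. Thus $\St(\St(Z))=\Sigma$.

The components of $Z$ are monochromatic, so they have diameter at most $2\eps$.
By (C2) and compactness, $Z$ has a finite partition into open and closed sets
$Q_1,\dots,Q_r$ of diameter at most $4\eps$. The star of a finite union is the
union of the stars, so the tiles $\St(\St(Q_i))$ cover $\Sigma$. All members of
$\C(O,R)$ have diameter at most $2\eps$, so taking a star increases the diameter
by at most $4\eps$. The bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.tiles}]
The union of the open neighbourhoods given by Proposition \ref{p.stable}, over
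the maps $f$ of Proposition \ref{p.small}, is open and dense. By Lemma
\ref{l.cover}, each map in it has a finite cover by tiles of diameter at most
$12\eps$. As $\eps$ is arbitrarily small, the theorem follows.
\end{proof}

\section{Classification by countable lattices: Main theorem}\label{s.main}

Let $\G$ be the set of $f\in\Homeo(\Sigma)$ such that, for every $\eps>0$, the
surface is a finite union of tiles of $f$ of diameter at most $\eps$.

\begin{theorem}\label{t.main}
Let $\Sigma$ be a closed surface.
\begin{enumerate}
\item $\G$ is a residual, conjugacy invariant Borel subset of $\Homeo(\Sigma)$.
\item For $f,g\in\G$, sending $h$ to the map $F\mapsto h(F)$ is a bijection from
the set of homeomorphisms with $h\circ f=g\circ h$ onto the set of isomorphisms
$(L(f),f_*)\to(L(g),g_*)$.
\item There is a Borel map which assigns to each $f\in\G$ a copy of
$(L(f),f_*)$ with underlying set $\N$.
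\end{enumerate}
In particular, topological conjugacy on $\G$ is classifiable by countable
structures.
\end{theorem}

We need two lemmas. The first is Wallman's representation \cite{Wa}, in the form
that we use.

\begin{lemma}\label{l.wallman}
For $f,g\in\G$, every lattice isomorphism $\psi:L(f)\to L(g)$ is of the form
$F\mapsto h(F)$ for a unique homeomorphism $h$ of $\Sigma$.
\end{lemma}

\begin{proof}
Let $K_1,K_2$ be disjoint compact sets. In a fine enough finite cover by tiles,
the union of the tiles which meet $K_1$ contains $K_1$ and misses $K_2$. So any
two disjoint compact sets are separated in this way by a member of $L(f)$. In
particular $L(f)$ is a base for the closed sets of $\Sigma$.

For $x\in\Sigma$ consider the proper filter
$\mathfrak m_x=\{F\in L(f):x\in F\}$. It is maximal, because any $F\in L(f)$
which omits $x$ is disjoint from some member of $\mathfrak m_x$. Distinct points
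give distinct filters. By compactness, the members of a proper filter have a
common point, so every maximal proper filter is some $\mathfrak m_x$. The same
holds for $L(g)$.

The isomorphism $\psi$ matches the maximal proper filters of the two lattices.
It therefore defines a bijection $h$ of $\Sigma$ such that $x\in F$ if and only
if $h(x)\in\psi(F)$, and it is the only bijection with this property. Since $h$
carries a base of closed sets onto a base of closed sets, it is a homeomorphism.
\end{proof}

\begin{lemma}\label{l.borel}
There are Borel maps $T_n:\Homeo(\Sigma)\to\K$, $n\in\N$, such that
$\{T_n(f):n\in\N\}$ is the set of tiles of $f$, for every $f$.
\end{lemma}

\begin{proof}
Recall the base $(W_i)$ of \S\ref{ss.basins}. Given indices $i$ and $j$,
consider the open set of those $f$ for which $W_i$ is trapping for $f$ and $W_j$
is trapping for $f^{-1}$. Let $O$ and $R$ be the corresponding basins. The
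compact sets
$$F=\Sigma\setminus O=\bigcap_{n\geq0}f^{-n}(\Sigma\setminus W_i),\qquad
F'=\Sigma\setminus R=\bigcap_{n\geq0}f^{n}(\Sigma\setminus W_j)$$
and $Z=F\cap F'$ are Borel functions of $f$. The open and closed subsets of $Z$
are exactly the sets $Q=Z\cap\overline{W_k}$ with $Z\cap\partial W_k=\emptyset$.
This last condition is Borel in $f$.

Next, $\C(O,R)$ is a Borel function of $(F,F')$, with values in the hyperspace
of $\K$. To see this, fix an open set $\mathcal O\subset\K$ and consider the
triples $(C,F,F')\in\K^3$ such that $C\in\mathcal O$ is a continuum and each of
$F,F'$ either contains $C$ or misses it. They form a finite union of locally
closed sets, hence a $\sigma$-compact set. Its projection to the last two
coordinates is $\sigma$-compact. This projection is precisely the set of pairs
$(F,F')$ for which $\C(O,R)$ meets $\mathcal O$.

Finally, the map which sends a compact family $\C\subset\K$ and a set $Q\in\K$
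to $\bigcup\{C\in\C:C\cap Q\neq\emptyset\}$ has closed graph, so it is Borel.
Hence the tile $\St(\St(Q))$ is a Borel function of $f$ on the Borel set where
the indices $(i,j,k)$ satisfy the conditions above. Extend this function by
$\emptyset$, which is always a tile, and enumerate the triples $(i,j,k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
The set $\G$ is residual by Theorem \ref{t.tiles}. It is conjugacy invariant
because a conjugacy is uniformly continuous and sends tiles to tiles. By Lemma
\ref{l.borel} it is Borel: $f\in\G$ if and only if, for every $m\geq1$, some
finite list of the sets $T_n(f)$ covers $\Sigma$ and has diameters at most
$1/m$. This proves (1).

A conjugacy from $f$ to $g$ induces an isomorphism, as noted in \S\ref{ss.def}.
Conversely, let $\psi:L(f)\to L(g)$ be an isomorphism with
$\psi\circ f_*=g_*\circ\psi$, and let $h$ be given by Lemma \ref{l.wallman}. The
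homeomorphisms $h\circ f$ and $g\circ h$ induce the same lattice isomorphism, so
they are equal. Together with the uniqueness of $h$, this proves (2).

For (3), enumerate $\emptyset$, $\Sigma$ and the finite unions of finite
intersections of the $T_n(f)$ as a sequence $F_m(f)$ of Borel functions of $f$.
The conditions $F_m(f)\subset F_l(f)$ and $f(F_m(f))=F_l(f)$ are Borel. For
$f\in\G$ the lattice $L(f)$ is infinite, being a base for the closed sets.
Deleting repetitions gives a bijection $\N\to L(f)$ which depends on $f$ in a
Borel way. Pulling back the inclusion order and $f_*$ by this bijection gives
the required copy.
\end{proof}

\section{Conjugacy in subgroups and group actions}\label{s.sub}

A map in $\G$ provides the surface with a countable base of closed sets which is
determined by its dynamics. This base can be used to encode any further data.

\begin{theorem}\label{t.sub}
Let $H$ be a closed subgroup of $\Homeo(\Sigma)$ acting continuously on a Polish
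space $P$. Then the orbit relation of the action
$$h\cdot(f,p)=(hfh^{-1},h\cdot p)$$
of $H$ on $\G\times P$ is classifiable by countable structures.
\end{theorem}

\begin{proof}
For each $k\geq1$ fix a countable base $(\mathcal O_{k,n})_n$ of $\K^k\times P$.
Given $(f,p)$, expand $(L(f),f_*)$ by $k$-ary relations $\Pi_{k,n}$, where
$\Pi_{k,n}(F_1,\dots,F_k)$ holds if
$$\big(u(F_1),\dots,u(F_k),u\cdot p\big)\in\mathcal O_{k,n}
\quad\text{for some }u\in H.$$
This condition is open in $(F_1,\dots,F_k,p)$. So, with the enumeration used in
Theorem \ref{t.main}(3), the expanded structure is a Borel function of $(f,p)$.
Points in the same $H$-orbit give isomorphic structures.

Conversely, suppose that the structures of $(f,p)$ and $(g,q)$ are isomorphic.
By Theorem \ref{t.main}(2), the isomorphism is induced by some
$h\in\Homeo(\Sigma)$ with $hfh^{-1}=g$. Given $\eps>0$, choose a cover
$F_1,\dots,F_k$ of $\Sigma$ by members of $L(f)$ with $\diam h(F_i)\leq\eps$.
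Choose a basic neighbourhood $\mathcal O_{k,n}$ of $(h(F_1),\dots,h(F_k),q)$ of
diameter less than $\eps$ in each coordinate.

Taking $u$ to be the identity shows that $\Pi_{k,n}(h(F_1),\dots,h(F_k))$ holds
in the second structure. Hence $\Pi_{k,n}(F_1,\dots,F_k)$ holds in the first. So
there is $u_\eps\in H$ such that each $u_\eps(F_i)$ is within Hausdorff distance
$\eps$ of $h(F_i)$, and $u_\eps\cdot p$ is within $\eps$ of $q$. It follows that
$d(u_\eps(x),h(x))\leq2\eps$ for every $x$. Letting $\eps\to0$, we get $h\in H$
and $h\cdot p=q$.
\end{proof}

\begin{cor}\label{c.turb}
Let $H$ be an open subgroup of $\Homeo(\Sigma)$, such as the whole group, its
identity component or, for orientable $\Sigma$, the orientation preserving
subgroup. For every $k\geq1$, simultaneous conjugacy by $H$ is classifiable by
countable structures on an invariant residual Borel subset of $H^k$. In
particular this action is not generically turbulent.
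\end{cor}

\begin{proof}
Open subgroups are closed. Apply Theorem \ref{t.sub} to $P=H^{k-1}$ and restrict
to the residual set $(\G\cap H)\times H^{k-1}$. The last assertion follows from
Hjorth's theorem.
\end{proof}

Since $H^k$ is the space of actions of the free group of rank $k$ by elements of
$H$, the corollary classifies the generic actions of finitely generated free
groups on $\Sigma$.

\section{Examples}\label{s.ex}

The following examples show what the invariant misses, and where the dimension
is used.

\subsection{Maps with trivial lattice}

If $f$ is minimal, or preserves the area, its only trapping sets are $\emptyset$
and $\Sigma$, and the same holds for $f^{-1}$. Then
$L(f)=\{\emptyset,\Sigma\}$. The invariant says nothing about these maps, in
agreement with the theorem of \cite{Pe}. That theorem also shows that on the
torus no countable invariant can work without discarding a non-empty meager set.

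\subsection{The set $\G$ has empty interior}

Although fitted axiom A maps drive the proof, none of them belongs to $\G$. Let
$f\in\A(\Sigma)$. By Corollary \ref{c.dense} and Theorem \ref{t.conley} there is
a closed disk $D\subset O_f\cap R_f$ with pairwise disjoint iterates, and their
diameters tend to $0$ in both time directions. Take a non-constant path $k_t$ of
homeomorphisms supported in $D$, starting at the identity. Define $h_t$ as
$f^nk_tf^{-n}$ on $f^n(D)$ and as the identity elsewhere. This is a path of
homeomorphisms which commute with $f$.

For $F\in L(f)$, the path $t\mapsto h_t(F)$ stays in the countable subset $L(f)$
of $\K$, so it is constant. If $f$ were in $\G$, Lemma \ref{l.wallman} would
force every $h_t$ to be the identity. Thus $f\notin\G$, and $\G$ has empty
interior by Theorem \ref{t.ss}. The open and dense sets of Theorem \ref{t.tiles}
must therefore depend on $\eps$.

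\subsection{Two basins do not suffice in higher dimensions}

Let $M$ be a manifold of dimension at least three. Take an embedded cube
$I^3\subset M$ whose opposite faces are at distance greater than $\eps$. We
claim that any two open sets $O,R\subset M$ admit a monochromatic continuum of
diameter greater than $\eps$.

Suppose not. Put $Z=I^3\setminus(O\cup R)$ and $Z_1=I^3\setminus(O\cap R)$. If a
compact subset of $I^3$ contains no continuum joining two given opposite faces,
then it misses some closed set which separates them. This gives a closed set
$P_1$ which separates the first pair of faces and misses $Z$. The compact set
$P_1\cap Z_1$ is the disjoint union of the closed sets $P_1\setminus O\subset R$
and $P_1\setminus R\subset O$, so its subcontinua are monochromatic. Hence it
misses a closed set $P_2$ which separates the second pair of faces. Now
$P_1\cap P_2\subset O\cap R$, so it misses a closed set $P_3$ which separates
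the third pair. But three such separating sets always have a common point
\cite{HW}, a contradiction.

So Proposition \ref{p.small} has no analogue above dimension two. Whether
generic homeomorphisms of higher dimensional manifolds can be classified by some
other countable structure remains open.

\end{document}
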